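# Brownian scaling limit of a self-avoiding walk interacting with spatial random permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nearest neighbour spatial random permutations on $\mathbb Z^d$, $d\ge2$, where each displaced point costs energy $\alpha$. We first show that there is a sharp threshold $\alpha_c$. Above it, cycle lengths have exponential tails uniformly in the domain; at and below it, the uniform tail is bounded from below by a power law. Moreover $\alpha_c\le\log(\mu-1)$, where $\mu$ is the connective constant. For our main result, we force an open self-avoiding walk across a cylinder of size $n$ filled with cycles. For every $\alpha>\alpha_c$, the diffusively rescaled walk converges to Brownian motion, or to a Brownian bridge if its endpoint is fixed. This proves a conjecture of Betz and Taggi, who bounded the fluctuations by $\sqrt{n\log n}$ for large $\alpha$. The proofs use correlation inequalities obtained from perfect matchings, and an exact renewal structure.

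## 1 Introduction

A nearest neighbour spatial random permutation is a system of disjoint oriented loops on a lattice, with a weight $e^{-\alpha}$ for each step. If one loop is opened and its ends are pulled apart, it becomes a self-avoiding walk that interacts with all other loops. This paper determines the large scale shape of that walk.

Without the other loops the answer is known. For $\alpha>\log\mu$, the Ornstein–Zernike theory of [CC, I] applies and the scaling limit is a Brownian bridge [Ko]. For $\alpha<\log\mu$ the walk is weakly space filling [DKY].

The interacting walk was studied by Betz and Taggi [BT]. They showed that cycles have exponential tails for $\alpha>\frac12\log(\mu^2-1)$. For $\alpha$ above a second, unspecified constant, they showed that a walk crossing a cylinder of size $n$ has transversal fluctuations of order at most $\sqrt{n\log n}$. They conjectured the order $\sqrt n$ and a Brownian limit. Later work established a similar shift of the threshold in the loop $O(n)$ model [T1], long-range order for $d\ge3$ and very negative $\alpha$ [T2], its absence for $d=2$ [TW], and results for general jump weights [KTW]. To our knowledge, the two theorems of [BT] have not been improved.

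We prove the conjecture for every $\alpha$ at which cycles are uniformly exponentially short. We also show that these $\alpha$ form an open half-line, and that it contains all $\alpha>\log(\mu-1)$. In particular, the interacting walk is diffusive on the interval $(\log(\mu-1),\log\mu)$, where the isolated walk fills space.

There are two obstacles. The first is the lack of correlation inequalities, pointed out in [BT]. We view permutations as perfect matchings and exchange edges along alternating paths, a classical device (see [HL, JSV]). This yields analogues of the Simon–Lieb inequality [S, L] and of Newman's Gaussian inequality [N]. Since pieces of the walk can be reversed at no cost, the latter shows that a stretch which is traversed three times is paid for three times.

The second obstacle is that the loops couple the past of the walk to its future. We expand the weight of each step into nonnegative local terms, an idea from [CFF] that was brought into Ornstein–Zernike theory in [OV]. The weights then factorise exactly at certain hyperplanes, and a surgery in the spirit of Kesten's pattern theorem [Ke] shows that such hyperplanes are frequent. The overall plan, a coarse estimate followed by a local modification, is that of [CIV].

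Section 2 contains the definitions and results. In Section 3 we prove the explicit bound on the threshold. Section 4 gives the correlation inequalities and the sharpness of the threshold. The main theorem is proved in Section 5.

## 2 Definitions and main results

Let $G=(V,E)$ be a simple graph. We identify a finite set $U\subset V$ with the subgraph that it induces. A permutation on $U$ is a bijection $\pi:U\to U$ such that $\pi(v)=v$ or $\pi(v)\sim v$ for all $v$. Let $\mathcal H(\pi)$ be the number of points moved by $\pi$. Throughout, $\lambda=e^{-\alpha}$ with $\alpha\in\mathbb R$, and
$$\mathbb P_U(\pi)=\frac{\lambda^{\mathcal H(\pi)}}{Z(U)},\qquad Z(U)=\sum_\pi\lambda^{\mathcal H(\pi)} .$$
Let $\|\gamma_z\|$ be the number of steps of the cycle through $z$, and put
$$T_\alpha(\ell)=\sup_{U\subset V\text{ finite}}\ \sup_{z\in U}\ \mathbb P_U(\|\gamma_z\|\ge\ell).$$
For vertex-transitive $G$, let $SAP_k$ be the set of oriented $k$-step cycles through a given vertex, and let $\mu_G=\limsup_k|SAP_k|^{1/k}$. On $\mathbb Z^d$ this is the connective constant $\mu$ [H]. Constants $c,C>0$ may depend on the graph and on $\alpha$, and may change from line to line.

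**Theorem 2.1.** *Let $G$ be infinite, vertex-transitive and of bounded degree. If $e^\alpha>\mu_G-1$, then $T_\alpha(\ell)\le Ce^{-c\ell}$.*

The condition in [BT, Theorem 2.1] is $e^{2\alpha}>\mu_G^2-1$. On $\mathbb Z^2$, where $\mu\approx2.638$, the bound on $\alpha$ drops from about $0.89$ to about $0.49$.

From now on $G=\mathbb Z^d$ with $d\ge2$. As in [T1], the threshold is defined by uniform exponential decay:
$$\alpha_c=\inf\{\alpha:\ T_\alpha\text{ decays exponentially}\}\in[-\infty,\log(\mu-1)].$$

**Theorem 2.2.** *If $\alpha>\alpha_c$, then $T_\alpha(\ell)\le Ce^{-c\ell}$. If $\alpha\le\alpha_c$, then $T_\alpha(\ell)\ge c\,\ell^{-(12d-8)}$ for all $\ell\ge1$.*

We turn to the open walk. For $n\ge3$ let $\mathcal C_n=\mathbb Z\times(\mathbb Z/n\mathbb Z)^{d-1}$. We write $v=(\bar v,\hat v)$, call $\bar v\in\mathbb Z$ the *level* of $v$, and take $\hat v\in(-n/2,n/2]^{d-1}$. Let
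$$\Lambda_n=\{v\in\mathcal C_n:0\le\bar v\le n\},\qquad \ell_n=\{v\in\mathcal C_n:\bar v=n\}.$$

For $a,z\in U$, consider the bijections $\pi:U\setminus\{z\}\to U\setminus\{a\}$ that move each point by at most one step, with weights $\lambda^{\mathcal H(\pi)}$. Their total weight is $Z^{a\to z}(U)$, and the normalised measure is $\mathbb P_U^{a\to z}$. The orbit of $a$ is a self-avoiding walk $\gamma$ ending at $z$. Summing over $z\in\ell_n$ defines $Z^{0\to\ell_n}(\Lambda_n)$ and $\mathbb P^{0\to\ell_n}_{\Lambda_n}$.

Lift $\gamma$ to a walk in $\mathbb Z^d$ starting at $0$. For $t\in[0,1]$, let $\sqrt n\,X_n(t)$ be the transversal coordinate of the lift at its first visit to level $\lfloor nt\rfloor$. The following is our main result.

**Theorem 2.3.** *Let $d\ge2$ and $\alpha>\alpha_c$. There are $\sigma,m,\kappa\in(0,\infty)$ such that the following hold under $\mathbb P^{0\to\ell_n}_{\Lambda_n}$.*

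*(i) $X_n$ converges in distribution, in the Skorokhod space, to $\sigma W$, where $W$ is a standard Brownian motion in $\mathbb R^{d-1}$. With probability tending to one, any two vertices of the lift on the same level are within distance $(\log n)^2$.*

*(ii) For all $n\geq 3$ and $M>0$,*
$$\mathbb P^{0\to\ell_n}_{\Lambda_n}\big(\max\{|\hat y|:y\in\gamma\}>M\sqrt n\big)\le Ce^{-cM^2}.$$

*(iii) $Z^{0\to\ell_n}(\Lambda_n)/Z(\Lambda_n)=(\kappa+o(1))\,e^{-mn}$.*

By (i), the whole rescaled trace converges to the graph of $\sigma W$, so the order $\sqrt n$ in (ii) is optimal. In comparison, [BT, Theorem 2.2] bounds the probability of exceeding $M\sqrt{n\log n}$ by $C/M$, uniformly in large $\alpha$. We do not track how our constants depend on $\alpha$.

**Corollary 2.4.** *Let $\alpha>\alpha_c$ and $z_n=(n,0)$. Under $\mathbb P_{\Lambda_n}^{0\to z_n}$, statement (i) holds with $W$ replaced by a standard Brownian bridge. Moreover,*
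$$\frac{Z^{0\to z_n}(\Lambda_n)}{Z(\Lambda_n)}=(\kappa+o(1))\,\frac{e^{-mn}}{(2\pi\sigma^2n)^{(d-1)/2}} .$$

## 3 Cycle length and partition function

For a self-avoiding walk $\gamma=(\gamma_0,\dots,\gamma_k)$ in $U$, write $\|\gamma\|=k$ and define
$$q_U(\gamma)=\lambda^k\,\frac{Z(U\setminus\gamma)}{Z(U)},\qquad p_U(v)=\frac{Z(U\setminus v)}{Z(U)},\qquad g_U(a,z)=\sum_{\gamma:a\to z}q_U(\gamma)=\frac{Z^{a\to z}(U)}{Z(U)}.$$
The two-point function $g_U$ is symmetric, and $g_U(v,v)=p_U(v)\le1$. We set $g_U=0$ if an argument is not in $U$. With $U_i=U\setminus\{\gamma_0,\dots,\gamma_{i-1}\}$, telescoping gives
$$q_U(\gamma)=\lambda^k\prod_{i=0}^kp_{U_i}(\gamma_i).\tag{3.1}$$
If $k\ge1$ and $\gamma_k\sim\gamma_0$, then $\lambda q_U(\gamma)$ is the probability that $\gamma$, closed up, is a cycle of $\pi$. Decomposing $Z(U)$ according to the cycle through $v$ gives
$$\frac1{p_U(v)}=1+\lambda^2\sum_{u,u'\sim v}g_{U\setminus v}(u,u').\tag{3.2}$$

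The use of Hölder's inequality in the next proof is inspired by the treatment of the monomer-dimer model in [SSSY].

**Proof of Theorem 2.1.** Choose $\nu>\max\{\mu_G,1\}$ with $\lambda(\nu-1)<1$. Fix $U$ and $a\in U$. For a $k$-step self-avoiding walk $\gamma$ from $a$, let $p_i=p_{U_i}(\gamma_i)$ and
$$\vartheta(\gamma)=\prod_{i<k}\frac{\lambda^2p_ip_{i+1}}{1-p_i}.$$
Keeping only the terms $u=u'$ in (3.2), we see that the $i$-th factor, summed over the choices of $\gamma_{i+1}$, is at most one. Hence $\sum_\gamma\vartheta(\gamma)\le1$.

By (3.1), $q_U(\gamma)^2\le\vartheta(\gamma)\prod_{i<k}(1-p_i)$ and $q_U(\gamma)\le\prod_{i<k}\lambda p_i$. The maximum of $p^{\nu-1}(1-p)$ on $[0,1]$ is $(\nu-1)^{\nu-1}\nu^{-\nu}$. Therefore
$$\sum_\gamma q_U(\gamma)^{\nu+1}\le\big(\lambda(\nu-1)\big)^{(\nu-1)k}\,\nu^{-\nu k}.$$
At most $C\nu^k$ of these walks end next to $a$. Hölder's inequality over those walks gives
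$$\mathbb P_U(\|\gamma_a\|=k+1)\le\lambda\Big(\sum_\gamma q_U(\gamma)^{\nu+1}\Big)^{\frac1{\nu+1}}(C\nu^k)^{\frac\nu{\nu+1}}\le C\big(\lambda(\nu-1)\big)^{\frac{\nu-1}{\nu+1}k}.\qquad\square$$

We will need two more elementary facts.

**Lemma 3.1.** *$T_\alpha(\ell)$ is nonincreasing in $\alpha$.*

*Proof.* Let $\alpha'>\alpha$ and $h=e^{\alpha'-\alpha}-1$. Then
$$e^{-\alpha'\mathcal H(\pi)}=(1+h)^{-|U|}\,e^{-\alpha\mathcal H(\pi)}\sum_{F\subset\{v:\pi(v)=v\}}h^{|F|}.$$
So the measure on $U$ at $\alpha'$ is a mixture of the measures on the sets $U\setminus F$ at $\alpha$, each extended by the identity on $F$. $\square$

Let $\mathcal U$ be a family of finite graphs of degree at most $2d$ that is closed under taking induced subgraphs. Put
$$\chi=\sup_{U\in\mathcal U,\,a\in U}\ \sum_zg_U(a,z),\qquad \mathsf t(\ell)=\sup_{U\in\mathcal U,\,a\in U}\ \sum_{\gamma_0=a,\ \|\gamma\|\ge\ell}q_U(\gamma).$$

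**Lemma 3.2.** *If $\chi<\infty$, then $\mathsf t(\ell)\le Ce^{-c\ell}$.*

*Proof.* Fix an integer $N\ge4d\lambda\chi$. Given $U$ and $a$, there is $k<N$ such that the $k$-step walks from $a$ have total weight at most $\chi/N$. Split a walk of length at least $\ell+N$ into its first $k$ steps $\gamma'$, one further step, and the remainder $\gamma''$. By (3.1), its weight is $q_U(\gamma')\,\lambda\,q_{U\setminus\gamma'}(\gamma'')$. Hence $\mathsf t(\ell+N)\le(2d\lambda\chi/N)\,\mathsf t(\ell)\le\mathsf t(\ell)/2$. $\square$

## 4 Switching and decay of correlations

Given $U$, form the bipartite graph $U^\pm=\{u^+,u^-:u\in U\}$. Join $u^+$ to $v^-$ by an edge of weight $1$ if $u=v$, and of weight $\lambda$ if $u\sim v$. For $X\subset U^\pm$, let $\mathfrak M(X)$ be the total weight of the perfect matchings of $X$. For $A,B\subset U$ with $|A|=|B|$, set
$$Z^{A\to B}(U)=\mathfrak M\big(U^\pm\setminus(A^-\cup B^+)\big).$$
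Reading an edge $u^+v^-$ as $\pi(u)=v$, this is the total weight of the nearest neighbour bijections $U\setminus B\to U\setminus A$. It agrees with $Z(U)$ for empty sets and with $Z^{a\to z}(U)$ for singletons.

**Lemma 4.1 (Switching).** *For $X,Y\subset U^\pm$ and $t\in X\triangle Y$,*
$$\mathfrak M(X)\,\mathfrak M(Y)\le\sum_{s\in X\triangle Y,\ s\ne t}\mathfrak M(X\triangle\{s,t\})\,\mathfrak M(Y\triangle\{s,t\}).$$

*Proof.* Superimpose a perfect matching of $X$ and one of $Y$. Vertices of $X\cap Y$ have degree two, and vertices of $X\triangle Y$ have degree one. So the component of $t$ is an alternating path ending at some $s\in X\triangle Y$. Exchange the edges of this path between the two matchings. This gives perfect matchings of $X\triangle\{s,t\}$ and $Y\triangle\{s,t\}$ with the same product of weights. The map is injective, since repeating the operation undoes it. $\square$

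**Proposition 4.2.** *Let $U$ be a finite graph of degree at most $2d$, let $a\in S\subset U$ and $z\in U$. Let $\partial S$ be the set of pairs $(u,v)$ with $u\in S$, $v\in U\setminus S$ and $u\sim v$. Then, for every $\alpha$:*

*(i) $g_U(a,z)\le\sqrt2$ and $p_U(a)\ge p_*:=(1+8d^2\lambda^2)^{-1}$.*

*(ii) $g_U(a,z)\le g_S(a,z)+\lambda\sum_{(u,v)\in\partial S}g_S(a,u)\,g_U(v,z)$.*

*(iii) $|p_U(a)-p_S(a)|\le\sqrt2\,\lambda\sum_{(u,v)\in\partial S}g_S(a,u)$.*

*(iv) $Z^{A\to B}(U)/Z(U)\le\sum_\beta\prod_{y\in A}g_U(y,\beta(y))$, where $\beta$ runs over the bijections $A\to B$.*

*Proof.* We apply Lemma 4.1 with $t=a^-$. A set with unequal numbers of plus and minus vertices has no perfect matching, so only the values of $s$ listed below contribute.

(i) For $a\ne z$, take $X=U^\pm\setminus\{a^-,z^+\}$ and $Y=U^\pm\setminus\{z^-,a^+\}$. The terms $s=z^+$ and $s=z^-$ give
$$Z^{a\to z}(U)^2\le Z(U)Z(U\setminus\{a,z\})+Z(U\setminus z)Z(U\setminus a)\le2Z(U)^2.$$
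The bound on $p_U$ now follows from (3.2).

(ii) Take $X=U^\pm\setminus\{a^-,z^+\}$ and $Y=S^\pm$. The term $s=z^+$ occurs if $z\in S$, and equals $Z(U)Z^{a\to z}(S)$. For $s=v^-$ with $v\in U\setminus S$, the first factor is $Z^{v\to z}(U)$. In the second factor $v^-$ must be matched to some $u^+$ with $(u,v)\in\partial S$, so this factor is $\lambda\sum_uZ^{a\to u}(S)$. Divide by $Z(U)Z(S)$.

(iii) The upper bound on $p_U(a)$ follows from (i) and from (ii) with $z=a$. For the lower bound, take $X=U^\pm$ and $Y=S^\pm\setminus\{a^+,a^-\}$. The terms $s=a^+$ and $s=v^+$ with $v\in U\setminus S$ give
$$Z(U)Z(S\setminus a)\le Z(U\setminus a)Z(S)+\lambda\sum_{(u,v)\in\partial S}Z^{a\to v}(U)\,Z^{u\to a}(S).$$
Divide by $Z(U)Z(S)$ and use (i).

(iv) For $a\in A$, take $X=U^\pm\setminus(A^-\cup B^+)$ and $Y=U^\pm$. The terms $s=b^+$ give
$$Z^{A\to B}(U)Z(U)\le\sum_{b\in B}Z^{A\setminus a\to B\setminus b}(U)\,Z^{a\to b}(U).$$
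Use induction on $|A|$. $\square$

As for the Ising model [S, L, DT], inequality (ii) leads to a finite size criterion. Let $Q_r(v)$ be the ball of radius $r$ around $v$ in the supremum distance, and let
$$\varphi_r=\max_{0\in S\subset Q_r(0)\subset\mathbb Z^d}\ \sum_{|u|_\infty=r}g_S(0,u).$$

**Proposition 4.3.** *Suppose that $4d\lambda\varphi_r<1$ for some $r\ge1$. Let $\mathcal U$ consist of all finite subsets of $\mathbb Z^d$ and of the cylinders $\mathcal C_n$, $n\ge2r+2$. Then $\chi<\infty$, and hence $\mathsf t(\ell)\le Ce^{-c\ell}$.*

*Proof.* For $U\in\mathcal U$ let $\chi_U=\max_a\sum_zg_U(a,z)$. The set $S=U\cap Q_r(a)$ is isomorphic to a subset of a box in $\mathbb Z^d$. Summing Proposition 4.2 (ii) over $z$ gives $\chi_U\le\sqrt2(2r+1)^d+\chi_U/2$. Now apply Lemma 3.2. $\square$

The same proof works on tori. The long-range order proved in [T2] therefore implies, together with the proof of Theorem 2.2 below, that $\alpha_c>-\infty$ for $d\ge3$.

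It remains to derive the criterion from a bound on cycles. We glue walks into a cycle, as Hammersley [H] did for polygons, but we must also glue their domains. For a coordinate direction $e\in\{\pm e_1,\dots,\pm e_d\}$, call $v\in S$ *$e$-extremal* in $S$ if it maximises $v\cdot e$ over $S$. Call it *extremal* if this holds for some $e$.

**Lemma 4.4.** *Let $S\subset\mathbb Z^d$ be finite. If $a$ is $e$-extremal and $z$ is $e'$-extremal in $S$, with $e\perp e'$, then $g_S(a,z)\le C\,T_\alpha(|a-z|_\infty)^{1/4}$.*

*Proof.* By symmetry, assume that $S\subset\{y_1\ge1,\ y_2\ge1\}$, $a_1=1$ and $z_2=1$. Let $U$ consist of the images of $S$, $a-e_1$ and $z-e_2$ under sign changes of the first two coordinates. Thus $U$ consists of four mutually non-adjacent copies of $S$ and four connecting vertices. By Proposition 4.2 (i), $Z(U)\le p_*^{-4}Z(S)^4$.

Choose in each copy a walk between the images of $a$ and $z$. Together with eight connecting edges, the four walks form a cycle through $a$ of length at least $|a-z|_\infty$. Different choices give different cycles. Summing their probabilities gives $T_\alpha(|a-z|_\infty)\ge\lambda^8p_*^4\,g_S(a,z)^4$. $\square$

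**Proposition 4.5.** *For integers $\ell\ge1$, we have $\varphi_{2\ell+2}\le C\ell^{3d-2}\,T_\alpha(\ell)^{1/4}$.*

*Proof.* Put $r=2\ell+2$. We first claim that if $a,z$ are extremal in $S\subset Q_r(0)$ and $|a-z|_\infty=r-1$, then
$$g_S(a,z)\le Cr^d\,T_\alpha(\ell)^{1/4}.\tag{4.1}$$
If the two directions are perpendicular, this follows from Lemma 4.4. Otherwise choose $e'$ perpendicular to both. We may assume that $k_0:=a\cdot e'\ge z\cdot e'$. Let $S_k=\{y\in S:y\cdot e'\le k\}$. Lemma 4.4 applies to $g_{S_{k_0}}(a,z)$. For $k>k_0$, Proposition 4.2 (ii) gives
$$g_{S_k}(a,z)-g_{S_{k-1}}(a,z)\le\lambda\sum_{u\cdot e'=k-1}g_{S_{k-1}}(a,u)\,g_{S_k}(u+e',z).$$
Lemma 4.4 applies to both factors on the right, and in one of them the two points are at distance at least $\ell$. Bound the other factor by $\sqrt2$. Summing over $u$ and $k$ proves (4.1).

Now let $0,u\in S\subset Q_r(0)$ with $|u|_\infty=r$, and let $S'=S\cap Q_{r-1}(u)$. Since $0\notin S'$, Proposition 4.2 (i) and (ii) give
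$$g_S(u,0)\le C\sum_{y\in S':\,|y-u|_\infty=r-1}g_{S'}(u,y).$$
Both $u$ and $y$ are extremal in $S'$, so (4.1) applies. There are at most $Cr^{d-1}$ choices for each of $y$ and $u$. $\square$

**Proof of Theorem 2.2.** Let $\mathcal A$ be the set of $\alpha$ such that $4d\lambda\varphi_r<1$ for some $r$. It is open, because $\varphi_r$ is continuous in $\alpha$. For $\alpha\in\mathcal A$, Proposition 4.3 gives $T_\alpha(\ell)\le\lambda\,\mathsf t(\ell-1)\le Ce^{-c\ell}$ for $\ell\geq2$. For $\alpha\notin\mathcal A$, Proposition 4.5 gives $T_\alpha(\ell)\ge c\ell^{-(12d-8)}$. So $\mathcal A$ is exactly the set where $T_\alpha$ decays exponentially. By Lemma 3.1, $\mathcal A=(\alpha_c,\infty)$. $\square$

## 5 Proof of Theorem 2.3

Fix $\alpha>\alpha_c$, and let $\mathcal U$ be the family from Proposition 4.3. We always take $n$ large enough for the finite subsets of $\mathcal C_n$ to belong to $\mathcal U$. Uniformly in $U\in\mathcal U$,
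$$\chi<\infty,\qquad \mathsf t(\ell)\le Ce^{-c\ell},\qquad g_U(u,v)\le Ce^{-c\operatorname{dist}(u,v)}.\tag{5.1}$$
We begin by splitting the factors in (3.1) into local terms.

**Lemma 5.1.** *For $v\in U\in\mathcal U$ there are numbers $\Delta_r(U,v)\in[0,1]$, $r\ge0$, with*
$$\sum_{r\ge0}\Delta_r(U,v)=p_U(v),\qquad\Delta_0(U,v)=p_*,\qquad\Delta_r(U,v)\le Ce^{-cr}.$$
*The number $\Delta_r(U,v)$ depends only on $U\cap Q_r(v)$ as seen from $v$, and is invariant under lattice symmetries.*

*Proof.* Let $p^{(r)}=p_{U\cap Q_r(v)}(v)$. By Proposition 4.2 (iii), $|p^{(r+1)}-p^{(r)}|\le C\,\mathsf t(r)$. So there is a sequence $\varepsilon_r=C_1e^{-c_1r}$, with $C_1\ge1$ and independent of $U$ and $v$, such that $|p^{(r+1)}-p^{(r)}|\le\varepsilon_r-\varepsilon_{r+1}$. The sequence $\max\{p_*,\,p^{(r)}-\varepsilon_r\}$ is nondecreasing, starts at $p_*$ and converges to $p_U(v)$. Let $\Delta_0=p_*$, and let $\Delta_r$ be its $r$-th increment, which is at most $2\varepsilon_{r-1}$. $\square$

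Next we identify $m$. A *slab* is the set of vertices of $\mathcal C_n$ whose level lies in a given finite interval. Let $\Lambda_{n,L}$ be the slab with levels $0,\dots,L-1$, so that $\Lambda_n=\Lambda_{n,n+1}$. A *crossing* of $\Lambda_{n,L}$ is a self-avoiding walk in it from $0$ to level $L-1$. Put
$$b_n(L)=\lambda\sum_{\bar z=L-1}g_{\Lambda_{n,L}}(0,z).$$

**Lemma 5.2.** *There is $m\in(0,\infty)$ with the following properties.*

*(i) $\limsup_nb_n(L)\ge ce^{-mL}$ for all $L$.*

*(ii) For each $\varepsilon>0$ there are $C_\varepsilon$ and $n_\varepsilon$ such that, for $n\ge n_\varepsilon$ and all $L,u,v$,*
$$b_n(L)\le C_\varepsilon e^{-(m-\varepsilon)L},\qquad g_{\Lambda_{n,L}}(u,v)\le C_\varepsilon e^{-(m-\varepsilon)|\bar u-\bar v|}.$$

*Proof.* Let $\tilde b_n(L)$ be the supremum of $\lambda\sum_{\bar v=\bar u+L-1}g_\Lambda(u,v)$ over all slabs $\Lambda$ and all $u\in\Lambda$. Considering the straight walk gives $(\lambda p_*)^L\le b_n(L)\le\tilde b_n(L)\le\lambda\,\mathsf t(L-1)$. Proposition 4.2 (ii), applied to the part of $\Lambda$ with levels at most $\bar u+L-1$, gives
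$$\tilde b_n(L+L')\le\tilde b_n(L)\,\tilde b_n(L').$$

We also have $\tilde b_n(L+2)\le(\lambda\chi)^2b_n(L)$. To see this, let $S$ be the part of $\Lambda$ with levels at most $\bar u+L$, and let $S'$ be the slab with levels $\bar u+1,\dots,\bar u+L$. Apply Proposition 4.2 (ii) first to $S\subset\Lambda$ starting from $u$, and then to $S'\subset S$ starting from $y$:
$$\sum_{\bar v=\bar u+L+1}g_\Lambda(u,v)\le\lambda\chi\sum_{\bar y=\bar u+L}g_S(y,u)\le\lambda^2\chi\sum_{\bar y'=\bar u+1}\ \sum_{\bar y=\bar u+L}g_{S'}(y,y')\,g_S(y'-e_1,u)\le\lambda\chi^2b_n(L).$$

The sequence $\tilde b(L)=\limsup_n\tilde b_n(L)$ is submultiplicative. Hence $m=-\lim_LL^{-1}\log\tilde b(L)$ exists, lies in $(0,\infty)$, and satisfies $\tilde b(L)\ge e^{-mL}$. This gives (i). For (ii), choose $L_0$ with $\tilde b(L_0)<e^{-(m-\varepsilon)L_0}$. The same bound holds for $\tilde b_n(L_0)$ when $n$ is large, and submultiplicativity finishes the proof. $\square$

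A *decorated crossing* $\omega$ is a crossing $\gamma=(\gamma_0,\dots,\gamma_k)$ of $\Lambda=\Lambda_{n,L}$ together with integer *radii* $r_0,\dots,r_k\ge0$. Its weight and size are
$$w(\omega)=\prod_{i=0}^k\lambda\,\Delta_{r_i}\big(\Lambda\setminus\{\gamma_0,\dots,\gamma_{i-1}\},\gamma_i\big),\qquad|\omega|=\sum_{i=0}^k(1+r_i).$$
By (3.1), summing over the radii gives $\lambda q_\Lambda(\gamma)$. So the total weight is $b_n(L)$, and for $L=n+1$ the normalised marginal of $\gamma$ is its law under $\mathbb P^{0\to\ell_n}_{\Lambda_n}$.

Given $\gamma$, the radii are independent and have uniformly exponential tails. In particular $\mathbb E[e^{\theta(1+r_i)}\mid\gamma]\le e^{C\theta}$ for small $\theta$. By (5.1), there is therefore $\theta>0$ such that, uniformly in $n$ and $L$,
$$\sum_\omega w(\omega)\,e^{\theta|\omega|}\le C.\tag{5.2}$$

The *shadow* of $\gamma_i$ is the interval $[\bar\gamma_i-r_i,\bar\gamma_i+r_i]$. We call $s\in\{1,\dots,L-1\}$ a *break* of $\omega$ if exactly one step of $\gamma$ joins the levels $s-1$ and $s$, and no shadow contains both of them. A *piece* is a decorated crossing $\eta$ without breaks, with any number $L(\eta)$ of levels. Put $\rho_n(\eta)=w(\eta)e^{mL(\eta)}$. The central estimate is the following.

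**Proposition 5.3.** *There is $\theta_1>0$ such that, for all large $n$,*
$$\sum_{\eta\text{ piece}}\rho_n(\eta)\,e^{\theta_1|\eta|}\le C.$$

We first deduce the results of Section 2 from this proposition, and prove it afterwards.

**Proof of Theorem 2.3.** Since each $\Delta_r$ is local, decorated crossings and their weights also make sense in $\mathbb Z^d$. We denote this case by $n=\infty$. Lifting is a weight-preserving bijection between the pieces of size less than $n/2$ in $\mathcal C_n$ and those in $\mathbb Z^d$. By monotone convergence, Proposition 5.3 also holds for $n=\infty$.

Let $\mathcal L$ be the set of pieces none of whose shadows extends beyond the last level. Let $\mathcal R$ be the set of pieces none of whose shadows extends below level $0$. Put $\mathcal I=\mathcal L\cap\mathcal R$.

Cut a decorated crossing at all its breaks, and translate each part to start at $0$. If there is a break, we obtain a piece in $\mathcal L$, a possibly empty sequence of pieces in $\mathcal I$, and a piece in $\mathcal R$. Conversely, each such sequence, joined by steps $e_1$, arises from exactly one decorated crossing. No ball $Q_{r_i}(\gamma_i)$ reaches across a break, so the weight of the crossing is the product of the weights of its pieces.

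Let $f_n(k)=\rho_n(\{\eta\in\mathcal I:L(\eta)=k\})$, and let $\mathsf u_n=\sum_{p\ge0}f_n^{*p}$ be the associated renewal sequence. We have shown that
$$e^{mL}b_n(L)=\rho_n(\{\eta:L(\eta)=L\})+\sum_{\eta\in\mathcal L,\ \eta'\in\mathcal R}\rho_n(\eta)\rho_n(\eta')\,\mathsf u_n\big(L-L(\eta)-L(\eta')\big).\tag{5.3}$$
For $n=\infty$ we take this as the definition of $b_\infty$. By Proposition 5.3, $b_n(L)\to b_\infty(L)$ for fixed $L$. Lemma 5.2 then gives $c\le e^{mL}b_\infty(L)\le C_\varepsilon e^{\varepsilon L}$ for every $\varepsilon>0$.

We claim that $\sum_kf_\infty(k)=1$. Note that $f_\infty(1)>0$, because a single vertex with radius zero is a piece in $\mathcal I$. If the sum were less than one, then $\mathsf u_\infty$ would be summable and (5.3) would tend to zero as $L\to\infty$. If it were greater than one, then $\sum_N\mathsf u_\infty(N)e^{-2\varepsilon N}=\infty$ for some $\varepsilon>0$. This is impossible, since $f_\infty(1)^2\,\mathsf u_\infty(L-2)\le C_\varepsilon e^{\varepsilon L}$.

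Thus $\rho_\infty$ is a probability measure on $\mathcal I$. Let $(L_i,Y_i)_{i\ge1}$ be the numbers of levels and the transversal displacements of independent samples from it. They have exponential tails. The renewal theorem gives $\mathsf u_\infty(N)\to1/\mathbb EL_1$, and hence $\inf_{N\ge0}\mathsf u_\infty(N)>0$. By (5.3),
$$e^{mL}b_\infty(L)\to\rho_\infty(\mathcal L)\,\rho_\infty(\mathcal R)/\mathbb EL_1\in(0,\infty).\tag{5.4}$$

We now compare $\mathcal C_n$ with $\mathbb Z^d$ for $L=n+1$. Since $\sum_kf_n(k)\le1+Ce^{-\theta_1n/2}$, we have $\mathsf u_n(N)\le C$ for $N\le n+1$. Sum over the level at which a given piece starts, and use Proposition 5.3. In both geometries this gives
$$e^{m(n+1)}\,w\big(\text{some piece has size at least }s\big)\le Cn\,e^{-\theta_1s}.\tag{5.5}$$
Taking $s=n/2$, we see that the two weights, multiplied by $e^{m(n+1)}$, differ by $O(e^{-cn})$ in total variation. As $Z^{0\to\ell_n}(\Lambda_n)/Z(\Lambda_n)=b_n(n+1)/\lambda$, statement (iii) follows from (5.4). For (i) and (ii) we may work in $\mathbb Z^d$.

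By (5.5), all pieces have size at most $(\log n)^2$, except on an event of superpolynomially small probability. Each level belongs to a single piece, so this proves the second claim in (i).

Condition on the first and last pieces $\eta,\eta'$, of size at most $(\log n)^2$. The remaining pieces are independent samples from $\rho_\infty$ on $\mathcal I$, conditioned on the event $E$ that some partial sum of the $L_i$ equals $n+1-L(\eta)-L(\eta')$, and stopped there. Since $\mathbb P(E)\ge c$, the law of large numbers remains valid given $E$. Thus, in probability and uniformly in $t\in[0,1]$,
$$\frac1n\sum_{i:\,L_1+\dots+L_i\le nt}\frac{|Y_i|^2}{d-1}\to\sigma^2t,\qquad\sigma^2:=\frac{\mathbb E|Y_1|^2}{(d-1)\,\mathbb EL_1}.$$
Here $\sigma>0$, because one transversal step with radii zero is a piece in $\mathcal I$ of positive weight.

Condition further on the orbit of every piece under permutations and sign changes of the transversal coordinates. These orbits determine $E$, the $L_i$ and the $|Y_i|$. Given the orbits, the $Y_i$ are independent and centred, with covariance matrices $|Y_i|^2\,\mathrm{Id}/(d-1)$. We use the invariance principle for triangular arrays [EK, Theorem 7.1.4]: partial sums of independent centred vectors converge to $\sigma W$ if the summands tend to zero uniformly and the accumulated covariance tends to $\sigma^2t\,\mathrm{Id}$. It applies to $n^{-1/2}\sum_{L_1+\dots+L_i\le nt}Y_i$. This process differs from $X_n(t)$ by $o(1)$, uniformly in $t$, which proves (i).

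For (ii), let $1\le M\le d\sqrt n$. Suppose that the lift moves further than $M\sqrt n$ from the axis. Then some piece has size at least $M\sqrt n/4$, or $\max_{p\le n}|Y_1+\dots+Y_p|\ge M\sqrt n/2$. The first event has probability at most $Ce^{-cM^2}$ by (5.5). So does the second, by $\mathbb P(E)\ge c$, Doob's inequality and the bound $\mathbb Ee^{\xi\cdot Y_1}\le e^{C|\xi|^2}$ for small $\xi$. The total variation error $O(e^{-cn})$ satisfies the same bound. For $M>d\sqrt n$ the event in (ii) is empty. The cases $M<1$ and bounded $n$ are absorbed into $C$. $\square$

**Proof of Corollary 2.4.** Let $\zeta$ be the transversal endpoint of the lift. By the preceding paragraph, up to errors $O(e^{-cn})$ we may work in $\mathbb Z^d$ and replace the event that $\gamma$ ends at $z_n$ by $\{\zeta=0\}$. Fix $\delta>0$ and a bounded continuous functional $F$ of the path on $[0,1-\delta]$.

Call a middle piece *simple* if it has one level, at most one step, and all radii zero. By (5.5), Chernoff's bound and $\mathbb P(E)\ge c$, there are at least $cn$ simple pieces above level $(1-\delta)n$, except with probability $O(e^{-cn})$. Given everything else, their displacements are independent steps of a lazy simple random walk. Hence
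$$\big|\mathbb E[F(X_n)e^{i\xi\cdot\zeta}]\big|\le Ce^{-cn|\xi|^2}+Ce^{-cn},\qquad\xi\in[-\pi,\pi]^{d-1}.$$
Fourier inversion, Theorem 2.3 (i) and dominated convergence give
$$n^{\frac{d-1}2}\,\mathbb E[F(X_n);\zeta=0]\to\int_{\mathbb R^{d-1}}\mathbb E\big[F(\sigma W)e^{i\sigma\xi\cdot W_1}\big]\frac{d\xi}{(2\pi)^{d-1}}=\frac{\mathbb E[F(\sigma W)\mid W_1=0]}{(2\pi\sigma^2)^{(d-1)/2}}.$$
Taking $F=1$ gives the asymptotics of $Z^{0\to z_n}$, and general $F$ gives convergence to the bridge on $[0,1-\delta]$.

The second claim in (i) survives the conditioning, since it fails with superpolynomially small probability. Finally, the law of the pinned walk is invariant under reversal combined with the reflection $\bar v\mapsto n-\bar v$. This gives tightness on $[\delta,1]$, and hence convergence on $[0,1]$. $\square$

It remains to prove Proposition 5.3. For a crossing $\gamma$, let $\tau_s^-$ and $\tau_s^+$ be the times of its first and last visits to level $s$. Call $s$ *$K$-tangled* if $\gamma$ visits level $s-K$ or level $s+K$ between these times. The next lemma is where the Gaussian inequality enters.

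**Lemma 5.4.** *For every $D$ there are $K\ge2$ and $C$ such that the following holds for all large $n$ and all $L$. The crossings of $\Lambda=\Lambda_{n,L}$ with $\|\gamma\|\le DL$ and at least $L/4$ $K$-tangled levels have total $q_\Lambda$-weight at most $Ce^{-25mL/24}$.*

*Proof.* Put $\varepsilon=m/72$ and $j=\lceil L/(12K)\rceil$. In this proof $C_\varepsilon$ may depend on $D$, but not on $K$, $L$ or $n$.

Choose $j$ tangled levels at mutual distances greater than $2K$. For each such level $s$, some section of $\gamma$ descends by exactly $K$ levels while staying within distance $K$ of level $s$. These sections are disjoint. Write their time intervals, in order, as $[i_h,i_h']$, $h=1,\dots,j$. Set $i_0'=0$ and $i_{j+1}=\|\gamma\|$.

Record the list of the vertices of $\gamma$ at the times $i_h,\,i_h+1,\,i_h'-1,\,i_h'$ for $h\le j$, followed by the endpoint. Starting from $0$, the distances between consecutive entries add up to at most $DL$. So the number of possible lists is at most
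$$e^{\varepsilon L}\Big(\sum_{y\in\mathbb Z^d}e^{-\varepsilon|y|_1/D}\Big)^{4j+1}\le e^{\varepsilon L}C_\varepsilon^{j+1}.\tag{5.6}$$

Fix a list. Delete the first and last step of each descending section, and reverse what is left of that section. This produces $2j+1$ disjoint walks: from $\gamma_{i'_{h-1}}$ to $\gamma_{i_h}$ for $h\le j+1$, and from $\gamma_{i_h'-1}$ to $\gamma_{i_h+1}$ for $h\le j$. The list determines the set $A$ of their starting points and the set $B$ of their endpoints.

Together with a permutation on $\Lambda\setminus\gamma$, these walks form a bijection $\Lambda\setminus B\to\Lambda\setminus A$. From this bijection and the list we can recover $\gamma$ and the permutation. By Proposition 4.2 (iv), the crossings with the given list therefore have total weight at most
$$\lambda^{2j}\,\frac{Z^{A\to B}(\Lambda)}{Z(\Lambda)}\le\lambda^{2j}\sum_\beta\prod_{a\in A}g_\Lambda(a,\beta(a)).$$

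The forward walks gain $L-1+jK$ levels in total, and each reversed walk gains at least $K-2$. So for every bijection $\beta$,
$$\sum_{a\in A}\big|\overline{\beta(a)}-\bar a\big|\ge\sum_{b\in B}\bar b-\sum_{a\in A}\bar a\ge L-1+2j(K-1).$$
Write $g_\Lambda=g_\Lambda^{1-\varepsilon/m}g_\Lambda^{\varepsilon/m}$. By Lemma 5.2 (ii), the first factor is at most $C_\varepsilon e^{-(m-2\varepsilon)|\bar a-\bar b|}$. By (5.1), $\sum_bg_\Lambda(a,b)^{\varepsilon/m}\le C_\varepsilon$, which controls the sum over $\beta$. Combined with (5.6), this bounds the total weight by
$$C_\varepsilon\,e^{-(m-3\varepsilon)L}\big(C_\varepsilon e^{-2(m-2\varepsilon)(K-1)}\big)^j.$$
Choose $K$ so that the last bracket is at most $e^{-mK}$. Since $Kj\ge L/12$ and $3\varepsilon=m/24$, the claim follows. $\square$

**Proof of Proposition 5.3.** It suffices to find $\varepsilon_0>0$ such that, for all large $n$ and all $L$,
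$$w(\{\eta\text{ piece}:L(\eta)=L\})\le Ce^{-(m+\varepsilon_0)L}.\tag{5.7}$$
Indeed, by Hölder's inequality and (5.2), the sum of $w(\eta)e^{\theta_1|\eta|}$ over these pieces is then at most $Ce^{-(m+\varepsilon_0)(1-\theta_1/\theta)L}$. For small $\theta_1$, this is summable against $e^{mL}$. In proving (5.7) we may assume that $L\ge8$.

We first discard three classes of pieces. Put $D=(m+1)/\theta$, and take $K$ from Lemma 5.4.

- Pieces with $|\eta|>DL$ have weight at most $Ce^{-(m+1)L}$, by (5.2).
- Among the rest, those with at least $L/4$ tangled levels have weight at most $Ce^{-25mL/24}$, by Lemma 5.4.
- Among the rest, those with $\sum_ir_i\mathbf 1\{r_i>R\}\ge L/40$ have weight at most $e^{-cL}b_n(L)$, if $R\ge K$ is a large enough constant.

For the last bound, fix a crossing with at most $DL$ vertices. By Lemma 5.1 there is $c_2>0$ such that $\mathbb E[\exp(c_2r_i\mathbf 1\{r_i>R\})\mid\gamma]\le1+Ce^{-c_2R}$. The conditional probability of the event is thus at most $\exp(-c_2L/40+CDLe^{-c_2R})$.

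Let $\mathcal E$ be the set of the remaining pieces with $L$ levels. Put $h=K+R$ and $M_0=8(2h+1)D$. The *window* of a level $s$ is the set of vertices of $\gamma$ whose level lies in $[s-h,s+h]$. Call $s$ *good* if

- (a) $s$ is not $K$-tangled;
- (b) no vertex of radius greater than $R$ has a shadow that meets $[s-K,s+K]$;
- (c) the window of $s$ has at most $M_0$ vertices.

For $\eta\in\mathcal E$, condition (a) fails for at most $L/4$ levels. Condition (b) fails for at most $\sum_i(2r_i+2K+1)\mathbf 1\{r_i>R\}\le L/8$ levels. Condition (c) fails for at most $(2h+1)DL/M_0=L/8$ levels. So we can select a set $\mathcal G(\eta)$ of $N:=\lceil L/(8h)\rceil$ good levels $s\ge1$ at mutual distances greater than $2h$. By (b), all vertices in their windows have radius at most $R$.

For $J\subset\mathcal G(\eta)$ with $|J|=j$, define $\eta^J$ as follows. For each $s\in J$, delete the vertices visited at the times in $(\tau_s^-,\tau_s^+]$, and translate the rest of the walk by the transversal vector $\gamma_{\tau_s^-}-\gamma_{\tau_s^+}$. Set the radii of all surviving vertices in the windows of $J$ to zero, and keep the other radii.

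By (a), the deleted vertices lie within distance $K$ of their level $s$. If $s<s'$ are consecutive in $J$, then at the times in $(\tau_s^+,\tau_{s'}^-)$ the walk is strictly between the levels $s$ and $s'$. Similarly, it is below $\min J$ before first reaching that level, and above $\max J$ after last leaving it. These portions are translated rigidly and occupy disjoint ranges of levels. So $\eta^J$ is a decorated crossing of $\Lambda_{n,L}$ that visits each level of $J$ exactly once. It has three further properties, with constants independent of $n$, $L$ and $j$.

*First, $w(\eta)\le C^jw(\eta^J)$.* By (b) and the choice of $h$, the shadow of a vertex outside the windows avoids $[s-K,s+K]$ for all $s\in J$. Its ball therefore meets only one of the rigidly translated portions, and no deleted vertex. So its factor in the weight is unchanged. There are at most $M_0j$ other vertices. Each contributes at most $\lambda$ to $w(\eta)$, and either $\lambda p_*$ or $1$ to $w(\eta^J)$.

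*Second, the pair $(J,\eta^J)$ comes from at most $C^j$ pieces $\eta$.* To recover $\eta$ we only need $j$ deleted walks of at most $M_0$ steps each, and at most $M_0j$ radii, each at most $R$.

*Third, $\eta^J$ leaves at most $C^j$ possibilities for $J$.* Each $s\in J$ is a break of $\eta^J$, since level $s$ is visited once and lies in no shadow of positive radius. At distance greater than $h+R$ from $J$, the shadows and the numbers of steps between neighbouring levels are the same as in $\eta$. Since $\eta$ has no breaks, $\eta^J$ has none there. Thus $J$ is a subset of the set of breaks of $\eta^J$, which has at most $(2h+2R+1)j$ elements.

Summing over $\eta\in\mathcal E$ and $J$, we obtain a constant $C_*\ge1$ with
$$\binom Nj\,w(\mathcal E)\le C_*^j\,b_n(L).$$
Take $j=\lfloor N/(eC_*)\rfloor$. Then $\binom Nj\ge(eC_*)^j$, and so $w(\mathcal E)\le e^{-j}b_n(L)\le Ce^{-cL}b_n(L)$.

Altogether, the left side of (5.7) is at most
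$$Ce^{-(m+1)L}+Ce^{-25mL/24}+Ce^{-c_3L}b_n(L),$$
where $c_3>0$ does not depend on $n$. Lemma 5.2 (ii) with $\varepsilon=c_3/2$ now gives (5.7). $\square$

We close with what the argument leaves open. The threshold $\alpha_c$ involves all finite subsets of $\mathbb Z^d$. We use this uniformity in Lemma 5.1, because the walk removes an arbitrary set from the domain in which the cycles live. We do not know whether a threshold defined through boxes alone would be the same. We also do not decide whether $\alpha_c>-\infty$ for $d=2$. By Theorem 2.2, this is equivalent to the failure of uniform exponential decay at a single finite $\alpha$, and a polynomial lower bound would then follow.
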